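\documentclass[a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate{label=\normalfont{(\alph*)}, itemsep=4pt, topsep=4pt}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Dfn}[1]{\emph{\bfseries #1}}
\newcommand{\X}{\mathcal X}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\RR}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\Kol}{\mathsf K}
\newcommand{\ii}{\mathrm i}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
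\newcommand{\height}{\operatorname{ht}}
\newcommand{\Phidinv}[1]{\Phi_{\operatorname{inv}}^{(#1)}}

\title[Optimal CLTs for order ideals in root posets]{Central limit theorems with optimal rates for inversions in order ideals of root posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We study the number of inversions of a random Weyl group element that lie in a prescribed set~$\Psi$ of positive roots.
  We prove a Berry--Esseen bound for every such set.
  We then show that order ideals of increasing cardinality always have a central limit, which answers a question of Meier and Stump.
  The rate of convergence is at most~$|\Psi|^{-1/5}$, and this exponent is optimal.
  We finally determine the rate for each individual order ideal up to absolute constants, and we prove a local limit theorem.
\end{abstract}

\maketitle

\section{Introduction}
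\label{sec:intro}

The numbers of descents and of inversions of a random permutation $\pi\in\mathcal S_n$ are classical examples of asymptotically normal statistics.
One interpolates between the two by counting \Dfn{$d$-inversions}, which are the pairs $i<j\le i+d$ with $\pi(i)>\pi(j)$.
B\'ona~\cite{Bona} proved a central limit theorem for fixed~$d$.
Pike~\cite{Pike} allowed $d$ to vary with~$n$, and bounded the rate of convergence for $d\ll n^{1/3}$ and for $d\gg n^{2/3}$.

\medskip

Kahle and Stump~\cite{KS} carried the results for descents and inversions over to finite Coxeter groups.
Meier and Stump~\cite{MS} then considered the number~$\X_\Psi$ of inversions of a random Weyl group element inside a set~$\Psi$ of positive roots.
They obtained central limit theorems when $\Psi$ is an antichain in the root poset and when $\Psi$ consists of all roots of height at most~$d$, in the second case with rates in ranges corresponding to those of Pike.
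They asked whether all \emph{order ideals} of increasing cardinality have a central limit.
This class is also natural geometrically, since the distribution of $\X_\Psi$ then records the Betti numbers of a regular semisimple Hessenberg variety~\cite{DPS}.

\medskip

Later work includes joint limit theorems for generalized inversions and descents in classical types by D\"orr~\cite{Doerr}, moderate deviations for doubly indexed permutation statistics by Liu, Shao and Xu~\cite{LSX}, and refined limit theorems for ordinary inversions, based on their product formula, by Th\"ale and Tuchel~\cite{TT}.
Janisch and Leh\'ericy~\cite{JL} sharpened the Berry--Esseen bounds for general dependency graphs, but their bounds do not tend to zero for $d$-inversions with $d\approx n^{1/2}$.
To our knowledge, the question on order ideals has remained open.

\medskip

We answer this question affirmatively and determine the rate of convergence.
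Writing $\sigma^2$ for the variance of~$\X_\Psi$, we show that
\begin{itemize}
  \item for \emph{every} set~$\Psi$, the Kolmogorov distance to the normal distribution is $O(\sigma^{-1}+\delta^2\sigma^{-2})$, where $\delta$ is the largest number of roots in~$\Psi$ that are not orthogonal to a given one,
  \item for order ideals this distance is $O(|\Psi|^{-1/5})$, with optimal exponent, and that
  \item for each order ideal, its exact order is given by the second, fourth and sixth cumulants.
\end{itemize}

\medskip

Section~\ref{sec:main} fixes notation and states the results.
Section~\ref{sec:cumulants} bounds variances from below and cumulants from above.
In Section~\ref{sec:CLT} we estimate the characteristic function on its whole period and deduce the limit theorems.
Appendix~\ref{sec:concrete} contains the calculations in type~$A$ that show optimality.

\section{Main results}
\label{sec:main}

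We first introduce the random variables and their parameters.
Throughout, $f\lesssim g$ means $f\le Cg$ for an \emph{absolute} constant~$C$, and $f\approx g$ means $f\lesssim g\lesssim f$.
The letter~$c$ denotes positive absolute constants that may change from line to line.

\subsection{Finite root systems}
\label{sec:rootsystems}

Let $\Phi=\Phi^+\cup\Phi^-$ be a finite reduced crystallographic root system, possibly reducible, with Weyl group~$W$.
In the \Dfn{root poset} on~$\Phi^+$ we have $\beta\le\gamma$ if $\gamma-\beta$ is a non-negative combination of simple roots.
The \Dfn{height} $\height(\beta)$ is the sum of the coefficients of~$\beta$ in the simple roots.
An \Dfn{order ideal} is a downward closed subset of~$\Phi^+$.
An example is $\Phidinv d=\{\beta\in\Phi^+\mid\height(\beta)\le d\}$, which defines the \Dfn{$d$-inversions}.

\medskip

Choose $w\in W$ uniformly at random, and let $\X_\beta$ be the indicator of the event $w(\beta)\in\Phi^-$.
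For a non-empty set $\Psi\subseteq\Phi^+$ we put
\[
  \X_\Psi=\sum_{\beta\in\Psi}\X_\beta,\qquad N=|\Psi|,\qquad \sigma^2=\sigma(\Psi)^2=\VV[\X_\Psi],\qquad
  \delta(\Psi)=\max_{\beta\in\Psi}\big|\{\gamma\in\Psi\mid\langle\beta,\gamma\rangle\ne0\}\big|.
\]
The mean of $\X_\Psi$ is~$N/2$.
We write $Y=\X_\Psi-N/2$, denote the cumulants of~$Y$ by~$\kappa_k$, and measure the \Dfn{rate of convergence} by
\[
  \Kol(\Psi)=\sup_{x\in\RR}\big|\PP[Y/\sigma\le x]-\PP[\cN(0,1)\le x]\big|.
\]
A sequence of sets is \Dfn{asymptotically normal} if $\Kol(\Psi)\to0$ along it.

\begin{example}
  \label{ex:classical}
  We use the coordinates of~\cite{MS}.
  Each of the types $A_{n-1},B_n,C_n,D_n$ has the positive roots $e_j-e_i$ for $1\le i<j\le n$, of height $j-i$.
  Types $B_n,C_n,D_n$ also have the roots $e_j+e_i$, of respective heights $i+j$, $i+j-1$ and $i+j-2$.
  We call all of these \Dfn{two-term roots}.
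  The remaining \Dfn{one-term roots} are $e_i$ of height~$i$ in type~$B_n$, and $2e_i$ of height $2i-1$ in type~$C_n$.
  As $\X_\beta$ does not depend on the length of~$\beta$, we rescale $2e_i$ to~$e_i$ except when comparing roots in the poset.

  We call $\Phi$ \Dfn{classical} if all of its components are of these types, and we then realize the components on disjoint sets of coordinates.
  An exceptional component has at most $120$ positive roots, all of height less than~$30$.
\end{example}

\subsection{Limit theorems}
\label{sec:results}

Our first theorem makes no assumption on the set of roots.

\begin{theorem}
  \label{thm:general}
  Every non-empty set $\Psi\subseteq\Phi^+$ satisfies $\sigma^2\gtrsim|\Psi|$ and
  \[
    \Kol(\Psi)\lesssim\frac1\sigma+\frac{\delta(\Psi)^2}{\sigma^2}\,.
  \]
  In particular, a sequence of sets with $\delta(\Psi)/\sigma\to0$ is asymptotically normal.
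\end{theorem}

Antichains have $\delta(\Psi)\le4$ by~\cite[Lemma~4.3]{MS}, so this contains the bound $|\Psi|^{-1/2}$ of~\cite[Theorem~2.6]{MS}.
The uniformly distributed statistic in~\cite[Example~2.3]{MS} has $\delta(\Psi)\approx\sigma$, so the condition $\delta(\Psi)/\sigma\to0$ cannot be weakened to boundedness.

\medskip

The next theorem answers the question of Meier and Stump.

\begin{theorem}
  \label{thm:ideals}
  Let $\Psi$ be a non-empty order ideal whose roots have maximal height~$d$.
  Then
  \[
    \Kol(\Psi)\lesssim\frac1\sigma+\frac{d^2}{\sigma^2}\lesssim|\Psi|^{-1/5}.
  \]
  A sequence of order ideals is asymptotically normal if and only if $|\Psi|\to\infty$.
  Moreover, there is a sequence of order ideals in type~$A$ with $|\Psi|\to\infty$ and $\Kol(\Psi)\approx|\Psi|^{-1/5}$.
\end{theorem}

For an individual ideal, we have matching upper and lower bounds.

\begin{theorem}
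  \label{thm:exact}
  Every non-empty order ideal satisfies
  \[
    \Kol(\Psi)\approx\frac1\sigma+\frac{|\kappa_4|}{\sigma^4}+\frac{|\kappa_6|}{\sigma^6}\,.
  \]
\end{theorem}

For $d$-inversions we obtain a rate for all values of~$d$.

\begin{corollary}
  \label{cor:dinv}
  Let $\Phi$ have rank~$r$ and contain a root of height~$d$, and let $\Psi=\Phidinv d$.
  \begin{enumerate}
    \item We have $\Kol(\Psi)\lesssim|\Psi|^{-1/3}$, and this exponent is optimal.
    \item If $\Phi$ is irreducible, then $\Kol(\Psi)\lesssim(rd+d^3)^{-1/2}+d/(r+d^2)\lesssim r^{-1/2}$.
    \item In type $A_{n-1}$ with $n\ge4d$, we have
    \[
      \Kol(\Psi)\approx\begin{cases}
        (nd)^{-1/2}&\text{if } d\le n^{1/3},\\
        d/n&\text{if } n^{1/3}\le d\le n^{1/2},\\
        1/d&\text{if } n^{1/2}\le d.
      \end{cases}
    \]
  \end{enumerate}
\end{corollary}

For comparison, the bounds in~\cite[Corollary~2.10]{MS} for irreducible systems are $r^{-1/2}d^{3/2}$ for $d\ll r^{1/3}$ and $rd^{-3/2}$ for $r^{2/3}\ll d\le r$, with no bound in between.
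Part~(c) also shows that both terms in Theorem~\ref{thm:general} are needed.

\begin{remark}
  Irreducibility matters in~(b).
  For $\Phi=A_d\times A_1^{d^3}$ and $\Psi=\Phidinv d=\Phi^+$, the variable $\X_\Psi$ is a sum of independent uniform variables on $2,3,\dots,d+1$ points and of $d^3$ fair coins.
  The uniform distribution on $k$ consecutive integers has fourth cumulant $-(k^4-1)/120$.
  Hence $\sigma^2\approx d^3$ and $|\kappa_4|\approx d^5$, and our theorems give $\Kol(\Psi)\approx r^{-1/3}$.
  The bound $r^{-1/2}$ in the first case of~\cite[Corollary~2.10]{MS} therefore does not hold for all reducible systems.
\end{remark}

The last theorem concerns the individual probabilities.
Let $g(x)=(2\pi)^{-1/2}e^{-x^2/2}$.

\begin{theorem}
  \label{thm:local}
  Let $\Psi$ be a non-empty order ideal of maximal height~$d$.
  Put $p_k=\PP[\X_\Psi=k]$ and $x_k=(k-N/2)/\sigma$.
  Then
  \[
    \sup_{k\in\mathbb Z}\big|\sigma p_k-g(x_k)\big|\lesssim\frac{d^2}{\sigma^2}\lesssim|\Psi|^{-1/5}.
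  \]
  For every $M>0$ there is an $N_0$, depending only on~$M$, such that $p_k^2>p_{k-1}p_{k+1}$ whenever $|\Psi|\ge N_0$ and $|x_k|\le M$.
\end{theorem}

By~\cite{DPS}, the number $|W|\,p_k$ is the $2k$-th Betti number of the regular semisimple Hessenberg variety attached to~$\Psi$, which has complex dimension~$|\Psi|$.
These Betti numbers are thus asymptotically Gaussian, and log-concave in the central range, as soon as the dimension tends to infinity.
Choi and Kiem~\cite{CK} pass from local limit theorems to central log-concavity in a similar way for moduli spaces of curves.

\medskip

The proofs have three ingredients.
The first is the bound $\sigma^2\gtrsim|\Psi|+d^{5/2}$ for order ideals.
Together with Janson's criterion~\cite{Janson}, which is the method of~\cite{MS}, it already yields asymptotic normality without a rate.
The second improves the cumulant bound of F\'eray, M\'eliot and Nikeghbali~\cite{FMN} in our setting by replacing the factor $N\delta(\Psi)$ with the variance.
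It uses their bound only to obtain a zero-free disc, and the use of such discs for central limit theorems is familiar from the work of Michelen and Sahasrabudhe~\cite{MiSa}.
The third is a random thinning of~$\Psi$, which turns estimates for the characteristic function near zero into estimates at higher frequencies.

\medskip

We do not claim that the condition in Theorem~\ref{thm:general} is necessary, and we leave the following open.
\begin{center}
  \emph{Which sequences of sets of roots with $\delta(\Psi)\gtrsim\sigma$ are asymptotically normal?}
\end{center}

\section{Variances and cumulants for finite root systems}
\label{sec:cumulants}

From now on, $\delta$ denotes any real number with $\delta\ge\delta(\Psi)$.
This section proves the following two theorems.

\begin{theorem}
  \label{thm:variance}
  Every non-empty set $\Psi\subseteq\Phi^+$ satisfies $\sigma^2\gtrsim N$.
  If $\Psi$ is an order ideal of maximal height~$d$, then $\sigma^2\gtrsim d^{5/2}$.
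  If $\Psi=\Phidinv d$ contains a root of height~$d$, then $\sigma^2\gtrsim d^3$.
\end{theorem}

\begin{theorem}
  \label{thm:cumulants}
  For every non-empty set $\Psi\subseteq\Phi^+$ and every $k\ge2$, we have $|\kappa_k|\lesssim k!\,(16\delta)^{k-2}\sigma^2$.
\end{theorem}

We begin by replacing the random group element with a random vector.

\begin{lemma}
  \label{lem:model}
  Let $U$ be a random vector with $W$-invariant distribution that almost surely lies on no reflecting hyperplane.
  Then the indicators of the events $\langle\beta,U\rangle>0$, for $\beta\in\Phi^+$, have the same joint distribution as the variables~$\X_\beta$.
\end{lemma}

\begin{proof}
  The unique $w\in W$ for which $-w(U)$ lies in the dominant chamber is uniformly distributed.
  Now $\langle\beta,U\rangle=\langle w(\beta),w(U)\rangle$ is positive exactly if $w(\beta)\in\Phi^-$.
\end{proof}

We accordingly regard $\X_\beta$ as a function of~$U$.
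Take $U$ to be standard Gaussian.
Replacing $U$ by~$-U$ shows that $Y$ is symmetric, so its odd cumulants vanish.
We also recover~\cite[Theorem~3.4]{MS}: mutually orthogonal sets of roots give independent families of random variables.
In particular, different components of~$\Phi$ contribute independently.
Moreover, each row of the covariance matrix $\Sigma$ of $(\X_\beta)_{\beta\in\Psi}$ has at most $\delta$ non-zero entries, each of modulus at most~$1/4$.
Therefore
\begin{equation}
  \label{eq:covnorm}
  \|\Sigma\|\le\delta/4\qquad\text{and}\qquad\sigma^2\le N\delta/4.
\end{equation}

For classical~$\Phi$, we may instead take independent coordinates $U_1,\dots,U_n$ that are uniform on $[-1,1]$.
Among the roots involving a given coordinate, each is orthogonal to at most one other.
Hence
\begin{equation}
  \label{eq:degree}
  \text{each coordinate is involved in at most $2\delta$ roots of~$\Psi$.}
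\end{equation}
For a two-term root~$\beta$, put $H_\beta=\frac12\sgn\langle\beta,U\rangle-\frac12\langle\beta,U\rangle$.
Then $|H_\beta|\le\frac12$, and $\EE[H_\beta\mid U_i]=0$ for every~$i$.
Let $v$ be the sum of the two-term roots in~$\Psi$, and let $a$ be the sum of its one-term roots.
We obtain the Hoeffding decomposition
\begin{equation}
  \label{eq:hoeffding}
  Y=L+Q,\qquad L=\frac12\sum_i\big(v_iU_i+a_i\sgn U_i\big),\qquad Q=\sum_{\beta\in\Psi\text{ two-term}}H_\beta\,.
\end{equation}
For $d$-inversions, the projection~$L$ is also used in~\cite{Doerr}.

\begin{proposition}
  \label{prop:variance}
  Let $\Phi$ be classical, let $\Psi$ have $N_1$ one-term and $N_2$ two-term roots, and put $\rho=v+\frac32a$.
  Then
  \[
    12\sigma^2=N_2+\tfrac34N_1+\|\rho\|^2.
  \]
\end{proposition}

\begin{proof}
  Since $\EE[H_\beta\mid U_i]=0$, the variable $H_\beta$ is uncorrelated with~$L$, and with every $H_\gamma$ that shares at most one coordinate with it.
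  Exchanging $U_i$ and $U_j$ negates $H_{e_j-e_i}$ and fixes $H_{e_j+e_i}$, so these two are uncorrelated as well.
  Finally, $\VV[H_\beta]=\frac14-\frac16=\frac1{12}$ and
  \[
    \VV[v_iU_i+a_i\sgn U_i]=\tfrac13v_i^2+a_iv_i+a_i^2=\tfrac13\rho_i^2+\tfrac14a_i^2.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
  Variances add over components.
  In classical components, $\sigma^2\gtrsim N$ follows from Proposition~\ref{prop:variance}.
  The exceptional types have only finitely many non-empty sets~$\Psi$, and each has positive variance because $\X_\Psi$ takes the values $0$ and~$N$.
  This proves the first claim.

  For the other two, we may thus assume $d\ge30$.
  We restrict to a component in which $\Psi$ has a root of height~$d$.
  It is classical, say with $n\ge d/2$ coordinates.

  Let $\Psi$ be an order ideal, and put $F_k=\rho_k+\dots+\rho_n$ for $2\le k\le n+1$.
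  By Example~\ref{ex:classical}, a root $\beta\in\Psi$ contributes a non-negative amount to every~$F_k$, and at most $\frac32\height(\beta)$ to their sum.
  Hence $\sum_kF_k\le\frac32dN$.

  We claim that $\Psi$ contains a root $e_j-e_i$ with $j-i\ge(d-3)/2$.
  Indeed, if a root of height~$d$ with largest index~$j$ is not itself of this form, then $d\le2j-1$ and the root lies above $e_j-e_2$.
  The ideal then contains all $e_{j'}-e_{i'}$ with $i\le i'<j'\le j$.
  For a middle index $k\in(i,j]$, this gives $F_k\ge(k-i)(j-k+1)\gtrsim d^2$.
  Since $F_{n+1}=0$, telescoping and the Cauchy--Schwarz inequality yield
  \[
    d^3\lesssim F_k^{3/2}\le\frac32\sum_{l=k}^n(F_l+F_{l+1})^{1/2}|\rho_l|\le\frac32(3dN)^{1/2}\|\rho\|\lesssim d^{1/2}\sigma^2.
  \]
  The last step uses Proposition~\ref{prop:variance}.
  Thus $\sigma^2\gtrsim d^{5/2}$.

  Now let $\Psi=\Phidinv d$ and $n-d/8<j\le n$.
  At least $\min\{j-1,d\}\ge3d/8-1$ roots of~$\Psi$ have the form $e_j-e_i$.
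  Only the roots $e_k-e_j$ contribute negatively to~$\rho_j$, and there are fewer than $d/8$ of them.
  So $\rho_j\ge d/4-1$ for at least $d/8$ indices, and $\sigma^2\gtrsim\|\rho\|^2\gtrsim d^3$.
\end{proof}

For the cumulants, we first bound the moment generating function on the real axis.
We use Finner's inequality~\cite{Finner}: if $f_j\ge0$ are functions of independent random variables, and each variable enters at most $D$ of the~$f_j$, then $\EE[\prod_jf_j]\le\prod_j\EE[f_j^D]^{1/D}$.

\begin{lemma}
  \label{lem:mgf}
  For real $s$ with $|s|\le1/(16\delta)$, we have $\log\EE[e^{sY}]\lesssim\sigma^2s^2$.
\end{lemma}

\begin{proof}
  Both sides add over components.
  In an exceptional component $|Y|\le60$, and Hoeffding's lemma applies.
  So let $\Phi$ be classical, and use~\eqref{eq:hoeffding}.
  Hoeffding's lemma and Proposition~\ref{prop:variance} give $\log\EE[e^{sL}]\lesssim s^2\sum_i(|v_i|+a_i)^2\lesssim\sigma^2s^2$ for all~$s$.
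  By the Cauchy--Schwarz inequality and $N\lesssim\sigma^2$, it suffices to prove
  \begin{equation}
    \label{eq:Qmgf}
    \EE[e^{sQ}]\le e^{4Ns^2}\qquad\text{for }|s|\le1/(8\delta).
  \end{equation}

  Put $D=2\delta$.
  Let $Q_j$ be the sum of the terms $H_\beta$ of~$Q$ for which $\beta$ has largest index~$j$, and let $n_j\le D$ be their number.
  Let $\cF_j$ be generated by $U_1,\dots,U_j$, and set $V_j=\EE[Q_j^2\mid\cF_{j-1}]$.
  We have $\EE[Q_j\mid\cF_{j-1}]=0$ and $|2sQ_j|\le1$.
  The inequality $e^x\le1+x+x^2$ for $|x|\le1$ thus gives $\EE[e^{2sQ_j}\mid\cF_{j-1}]\le e^{4s^2V_j}$.
  Hence $\EE[\exp(2sQ-4s^2\sum_jV_j)]\le1$.
  By~\eqref{eq:degree}, each $U_i$ enters at most $D$ of the~$V_j$.
  The inequalities of Cauchy--Schwarz, Finner and Jensen now give
  \[
    \EE[e^{sQ}]^2\le\EE\big[e^{4s^2\sum_jV_j}\big]\le\prod_j\EE\big[e^{4Ds^2V_j}\big]^{1/D}\le\prod_j\EE\big[e^{4Ds^2Q_j^2}\big]^{1/D}.
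  \]
  Given~$U_j$, group the terms of $Q_j$ by their other coordinate.
  This writes $Q_j$ as a sum of at most $n_j$ independent centered variables of modulus at most~$1$, so $\EE[e^{xQ_j}]\le e^{n_jx^2/2}$ for all~$x$.
  Averaging over $x\sim\cN(0,2\theta)$ yields
  \[
    \EE[e^{\theta Q_j^2}]\le(1-2\theta n_j)^{-1/2}\le e^{2\theta n_j}\qquad\text{if }0\le\theta n_j\le\tfrac14.
  \]
  The value $\theta=4Ds^2$ is admissible, and~\eqref{eq:Qmgf} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cumulants}]
  By~\cite[Chapter~9]{FMN}, a sum of $N$ random variables of modulus at most~$A$, with a dependency graph of maximal degree at most $\delta-1$, has cumulants
  \[
    |\kappa_k|\le N(2\delta)^{k-1}k^{k-2}A^k.
  \]
  This applies to~$Y$ with $A=\frac12$ and the graph joining non-orthogonal roots.
  Thus $\Lambda(z)=\sum_k\kappa_kz^k/k!$ converges for $|z|<1/(e\delta)$, and $e^{\Lambda(z)}=\EE[e^{zY}]$ on this disc.
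  Put $r_0=1/(16\delta)$.
  For $|z|\le r_0$, Lemma~\ref{lem:mgf} gives
  \[
    \operatorname{Re}\Lambda(z)\le\log\EE[e^{Y\operatorname{Re}z}]\lesssim\sigma^2r_0^2.
  \]
  By the Borel--Carath\'eodory inequality, an analytic function with $\Lambda(0)=0$ and $\operatorname{Re}\Lambda\le B$ on $|z|\le r_0$ has $k$-th Taylor coefficient of modulus at most $2Br_0^{-k}$.
  This is the claim.
\end{proof}

\section{Central limit theorems}
\label{sec:CLT}

We now turn these estimates into bounds on the characteristic function.
Write
\[
  \phi_\Psi(t)=\EE[e^{\ii tY}],\qquad f(u)=\phi_\Psi(u/\sigma),\qquad m=\sigma^2/\delta^2,\qquad\lambda_k=\kappa_k/\sigma^k.
\]

\subsection{The characteristic function}

The cumulants control small frequencies.

\begin{lemma}
  \label{lem:small}
  There is an absolute constant $c_0\in(0,1)$ such that for $|u|\le c_0\sqrt m$,
  \begin{align}
    |f(u)|&\le e^{-u^2/4},\label{eq:small0}\\
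    \big|f(u)-e^{-u^2/2}\big|&\lesssim m^{-1}u^4e^{-u^2/4},\label{eq:small1}\\
    \Big|f(u)-e^{-u^2/2}\Big(1+\frac{\lambda_4}{24}u^4-\frac{\lambda_6}{720}u^6+\frac{\lambda_4^2}{1152}u^8\Big)\Big|&\lesssim m^{-3}(u^8+u^{12})e^{-u^2/4}.\label{eq:small2}
  \end{align}
\end{lemma}

\begin{proof}
  For small~$c_0$ we have $f(u)=\exp(-u^2/2+E)$ with $E=\sum_{k\ge2}E_k$ and $E_k=(-1)^k\lambda_{2k}u^{2k}/(2k)!$.
  Theorem~\ref{thm:cumulants} gives $|E_k|\lesssim u^2(256u^2/m)^{k-1}$.
  After decreasing~$c_0$, we obtain $|E|\le u^2/4$ and
  \[
    |E|\lesssim u^4/m,\qquad|E-E_2|\lesssim u^6/m^2,\qquad|E-E_2-E_3|\lesssim u^8/m^3.
  \]
  Now use $|e^E-1|\le|E|e^{|E|}$ and $|e^E-1-E-E^2/2|\le|E|^3e^{|E|}$, together with $|E^2-E_2^2|\lesssim u^{10}/m^3$.
\end{proof}

The main result of this subsection covers the rest of the period.

\begin{theorem}
  \label{thm:large}
  For every non-empty $\Psi\subseteq\Phi^+$ and $c_0/\delta\le|t|\le\pi$, we have
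  \[
    |\phi_\Psi(t)|\lesssim(\delta|t|)^3\exp(-c\,m^{1/6}).
  \]
\end{theorem}

We need two lemmas.
The first is useful when $\delta$ is small, and the second allows us to make $\delta$ small.

\begin{lemma}
  \label{lem:crude}
  For $|t|\le\pi$, we have $|\phi_\Psi(t)|\le\exp(-c\,\sigma^2t^2/\delta^5)$.
\end{lemma}

\begin{proof}
  Let $U$ be standard Gaussian and rescale all roots to length one.
  In the graph on~$\Psi$ joining non-orthogonal roots, choose a maximal set~$\Gamma$ of vertices at pairwise distance at least~$4$.
  Then $|\Gamma|\ge N/\delta^3$, and the closed neighborhoods of the elements of~$\Gamma$ are mutually orthogonal.

  For $\beta\in\Gamma$ with reflection~$s_\beta$, put $J_\beta=\X_\Psi(s_\beta U)-\X_\Psi(U)$.
  This depends only on the projection of~$U$ to the span of the closed neighborhood of~$\beta$, so the $J_\beta$ are independent.
  The reflections $s_\beta$ for $\beta\in\Gamma$ commute, and each root in~$\Psi$ is moved by at most one of them.
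  Applying those in a subset $I\subseteq\Gamma$ to~$U$ therefore changes $\X_\Psi$ by $\sum_{\beta\in I}J_\beta$.
  It also preserves the distribution of~$U$.
  Averaging over all~$I$ gives
  \[
    |\phi_\Psi(t)|\le\prod_{\beta\in\Gamma}\EE\big[|\cos(tJ_\beta/2)|\big].
  \]

  Fix $\beta\in\Gamma$, and put $\xi=\langle\beta,U\rangle$ and $\eta_\gamma=\langle\gamma,U\rangle-\langle\gamma,\beta\rangle\xi$ for the neighbors $\gamma\ne\beta$.
  The family $(\eta_\gamma)$ is independent of~$\xi$.
  Each $\eta_\gamma$ is a centered Gaussian of variance $1-\langle\gamma,\beta\rangle^2\ge\frac14$.
  With probability at least~$\frac12$, all $|\eta_\gamma|$ thus exceed $1/(4\delta)$.
  If in addition $|\xi|\le1/(4\delta)$, then $s_\beta$ changes $\X_\beta$ and no other summand, so that $|J_\beta|=1$.
  Hence $\PP[|J_\beta|=1]\gtrsim1/\delta$, and each factor above is at most $1-ct^2/\delta$.
  We get $|\phi_\Psi(t)|\le\exp(-cNt^2/\delta^4)$ and conclude by~\eqref{eq:covnorm}.
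\end{proof}

\begin{lemma}
  \label{lem:thinning}
  Let $\Phi$ be classical and $1\le R\le\delta$.
  There is a random subset $\Psi'\subseteq\Psi$ with $|\phi_\Psi(t)|\le\EE[|\phi_{\Psi'}(t)|]$ for all~$t$, such that
  \[
    \delta(\Psi')\le6R\qquad\text{and}\qquad\sigma(\Psi')\ge\frac{R\sigma}{36\delta}
  \]
  hold outside an event of probability at most $36N(\delta/R)e^{-R/2}+e^{-m/216}$.
  Here $\phi_\emptyset=1$.
\end{lemma}

\begin{proof}
  Let $q$ be the least odd integer with $q\ge16\delta/R$, so that $q\le18\delta/R$.
  A uniform point of $[-1,1]^n$ can be written as $U=Z+U'/q$.
  Here $U'$ is uniform on $[-1,1]^n$, and $Z$ is independent of~$U'$ and has independent coordinates that are uniform on the $q$ points $2k/q$ with $k\in\mathbb Z$ and $|k|<q/2$.
  Set
  \[
    \Psi'=\{\beta\in\Psi\mid\langle\beta,Z\rangle=0\}.
  \]
  We have $\langle\beta,Z\rangle\in\frac2q\mathbb Z$, and $|\langle\beta,U'\rangle|<2$ almost surely.
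  So $\X_\beta(U)$ is determined by~$Z$ for $\beta\notin\Psi'$, and equals $\X_\beta(U')$ for $\beta\in\Psi'$.
  Conditioning on~$Z$ proves the inequality for~$\phi_\Psi$.

  \medskip

  We next bound the degree.
  Call two coordinates adjacent if some root of~$\Psi$ involves both.
  For a coordinate~$j$ and a value~$z$, let $B_{j,z}$ count the coordinates~$i$ adjacent to~$j$ with $|Z_i|=|z|$.
  By~\eqref{eq:degree}, this is binomial with mean at most $4\delta/q\le R/4$.
  Hence $\PP[B_{j,z}>R]\le e^{-R+(e-1)R/4}\le e^{-R/2}$.
  At most $2N$ coordinates occur in~$\Psi$, so the event $G$ that all $B_{j,z}\le R$ fails with probability at most $2Nqe^{-R/2}$.
  On~$G$, each coordinate is involved in at most $2R+1\le3R$ roots of~$\Psi'$, and so $\delta(\Psi')\le6R$.

  \medskip

  For the variance, put $y_\beta=\Cov(\X_\beta,\X_\Psi)$ and $S=\sum_{\beta\in\Psi'}y_\beta$.
  For each fixed value of~$\Psi'$, the number $S$ is the covariance of $\X_{\Psi'}$ and~$\X_\Psi$, whence $\sigma(\Psi')\ge S/\sigma$.
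  It remains to show
  \begin{equation}
    \label{eq:Stail}
    \PP\big[G\text{ and }S<\sigma^2/(2q)\big]\le e^{-m/216}.
  \end{equation}
  The vector $y$ equals $\Sigma\mathbf1$, so $|y_\beta|\le\delta/4$ and $\sum_\beta y_\beta=\sigma^2$.
  By~\eqref{eq:covnorm}, we also have $\sum_\beta y_\beta^2\le\|\Sigma\|\,\mathbf1^{\!\top}\Sigma\mathbf1\le\delta\sigma^2/4$.

  Let $\Psi_j$ consist of the roots in~$\Psi$ with largest index~$j$, and let $S_j$ be their contribution to~$S$.
  Let $\cF_j$ now be generated by $Z_1,\dots,Z_j$.
  Given $\cF_{j-1}$, each root of~$\Psi_j$ lies in $\Psi'$ with probability exactly~$1/q$.
  Let $G_j\in\cF_{j-1}$ be the event that, for every~$z$, at most $R$ coordinates $i<j$ adjacent to~$j$ have $|Z_i|=|z|$.
  Then $G\subseteq G_j$, and on~$G_j$ we have $|\Psi_j\cap\Psi'|\le3R$ for every value of~$Z_j$.
  With $\theta=1/(3R\delta)$, it follows that on~$G_j$
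  \[
    |\theta S_j|\le1\qquad\text{and}\qquad\EE[S_j^2\mid\cF_{j-1}]\le\frac{3R}q\sum_{\beta\in\Psi_j}y_\beta^2.
  \]
  Using $e^x\le1+x+x^2$ again, we find
  \[
    \EE\big[\mathbf1_{G_j}e^{-\theta S_j}\mid\cF_{j-1}\big]\le\exp\Big(-\frac\theta q\sum_{\beta\in\Psi_j}y_\beta+\frac{3R\theta^2}q\sum_{\beta\in\Psi_j}y_\beta^2\Big).
  \]
  Iterating over~$j$ gives $\EE[\mathbf1_Ge^{-\theta S}]\le\exp(-3\theta\sigma^2/(4q))$.
  By Markov's inequality, the probability in~\eqref{eq:Stail} is at most $\exp(-\theta\sigma^2/(4q))\le e^{-m/216}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
  The characteristic function factors over the components.
  If the exceptional ones carry at least half of the variance, we apply Lemma~\ref{lem:crude} to their union, with $120$ in place of~$\delta$.
  This gives $|\phi_\Psi(t)|\le e^{-c\sigma^2t^2}\le e^{-cm}$, which suffices.
  Otherwise we discard them, keep the value of~$\delta$, and lose at most a factor~$2$ in~$m$.
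  We may thus assume that $\Phi$ is classical.

  The claim is trivial for $m\le1$.
  If $\delta\le m^{1/6}$, it follows from Lemma~\ref{lem:crude}, because $\sigma^2t^2\ge c_0^2m$.
  In the remaining case, we apply Lemma~\ref{lem:thinning} with
  \[
    R=\max\big\{m^{1/6},\ c_0/(6|t|)\big\}\in[1,\delta].
  \]
  Outside the exceptional event, $\delta(\Psi')\le6R$ and $\sigma(\Psi')^2t^2\gtrsim m$.
  We use $6R$ as the degree bound for~$\Psi'$.
  If $R=c_0/(6|t|)$, then~\eqref{eq:small0} gives $|\phi_{\Psi'}(t)|\le e^{-cm}$.
  If $R=m^{1/6}$, then Lemma~\ref{lem:crude} gives $|\phi_{\Psi'}(t)|\le\exp(-cm^{1/6})$.

  Finally, we have $N\lesssim\sigma^2=m\delta^2\le R^6\delta^2$ and $1/R\lesssim|t|$.
  Therefore
  \[
    N(\delta/R)e^{-R/2}\lesssim(\delta/R)^3R^8e^{-R/2}\lesssim(\delta|t|)^3\exp(-m^{1/6}/4),
  \]
  so the exceptional event also contributes within the claimed bound.
\end{proof}

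\subsection{Central limit theorems for arbitrary sets of roots}

Esseen's smoothing inequality~\cite[Section~XVI.3]{Feller} states that for every $T>0$,
\begin{equation}
  \label{eq:esseen}
  \Kol(\Psi)\lesssim\frac1T+\int_0^T\big|f(u)-e^{-u^2/2}\big|\,\frac{du}u\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
  The variance bound is part of Theorem~\ref{thm:variance}.
  Take $\delta=\delta(\Psi)$.
  We may assume $m\ge1$, and we use~\eqref{eq:esseen} with $T=\min\{m,\sigma\}$.
  By~\eqref{eq:small1}, the range $u\le c_0\sqrt m$ contributes $O(1/m)$.
  For $c_0\sqrt m\le u\le T$, the frequency $t=u/\sigma$ satisfies $t\le1$ and $c_0\le\delta t\le\sqrt m$.
  Theorem~\ref{thm:large} then gives $|f(u)|\lesssim m^{3/2}\exp(-cm^{1/6})$, and $e^{-u^2/2}\le e^{-cm}$.
  This range has length at most~$m$, so it also contributes $O(1/m)$.
  Altogether $\Kol(\Psi)\lesssim1/m+1/\sigma$.
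\end{proof}

\subsection{Central limit theorems for order ideals and $d$-inversions}

Let $\Psi$ be a non-empty order ideal of maximal height~$d$.
In a classical component, a given coordinate is involved in at most $2d+(d+1)+1\le5d$ roots of height at most~$d$.
We may therefore take $\delta=120d$ in all types.
Theorem~\ref{thm:variance} gives
\begin{equation}
  \label{eq:m}
  m\approx\sigma^2/d^2\gtrsim\sigma^{2/5}\gtrsim N^{1/5}.
\end{equation}
In particular $\delta\lesssim\sigma$, and Theorem~\ref{thm:large} yields
\begin{equation}
  \label{eq:tail}
  |f(u)|+e^{-u^2/2}\lesssim\sigma^3\exp(-c\sigma^{1/15})\lesssim\sigma^{-5}\qquad\text{for }c_0\sqrt m\le|u|\le\pi\sigma.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
  By~\eqref{eq:m}, we have $m^{-3}\lesssim\sigma^{-6/5}\lesssim1/\sigma$.
  Theorem~\ref{thm:cumulants} gives $|\lambda_4|\lesssim1/m\lesssim1$, so $\lambda_4^2\lesssim|\lambda_4|$.
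  The upper bound now follows from~\eqref{eq:esseen} with $T=\sigma$, using~\eqref{eq:small2} and~\eqref{eq:tail}.

  For the lower bound, Chebyshev's inequality places mass at least $\frac34$ on at most $4\sigma+1$ values of~$Y$.
  So $Y$ has an atom of mass $\gtrsim1/\sigma$, and $\Kol(\Psi)\gtrsim1/\sigma$.

  Since $m\gtrsim1$, there is an absolute constant $u_0>0$ with $u_0\le c_0\sqrt m$.
  The functions $u^ke^{-u^2/2}$ for $k\in\{4,6,8\}$ are linearly independent on $(-u_0,u_0)$.
  We can thus fix smooth functions $\chi_4,\chi_6$, compactly supported in this interval, such that $\int\chi_j(u)u^ke^{-u^2/2}\,du$ is $1$ for $k=j$ and $0$ for the other two values of~$k$.
  The function $h_j(x)=\int\chi_j(u)e^{\ii ux}\,du$ is a Schwartz function, and integration by parts gives
  \[
    \Big|\int\chi_j(u)\big(f(u)-e^{-u^2/2}\big)\,du\Big|=\big|\EE[h_j(Y/\sigma)]-\EE[h_j(\cN(0,1))]\big|\le\|h_j'\|_1\,\Kol(\Psi).
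  \]
  By~\eqref{eq:small2}, the left side is $|\lambda_j|/j!+O(m^{-3})$.
  Hence $|\lambda_4|+|\lambda_6|\lesssim\Kol(\Psi)+1/\sigma\lesssim\Kol(\Psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideals}]
  The upper bounds follow from Theorem~\ref{thm:general} and~\eqref{eq:m}.
  Since $\Kol(\Psi)\gtrsim1/\sigma\ge2/N$, the condition $N\to\infty$ is also necessary for asymptotic normality.
  Proposition~\ref{prop:extremal} below provides ideals with $N\to\infty$ and $\lambda_4\gtrsim N^{-1/5}$, and Theorem~\ref{thm:exact} then gives the last claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dinv}]
  Theorem~\ref{thm:variance} gives $\sigma^2\gtrsim N+d^3$.
  Thus $d^2/\sigma^2\lesssim\sigma^{-2/3}\lesssim N^{-1/3}$, and the bound in~(a) follows from Theorem~\ref{thm:ideals}.
  In an irreducible classical system we have $d\le2r$, and counting the roots $e_j-e_i$ shows $N\gtrsim rd$.
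  This is trivially true for the finitely many other cases.
  Hence $\sigma^2\gtrsim rd+d^3$, which proves~(b).

  In~(c), Proposition~\ref{prop:band} below gives $\sigma^2\approx nd+d^3$ and
  \[
    d^2/\sigma^2\lesssim|\lambda_4|+d/\sigma^2\lesssim|\lambda_4|+1/\sigma.
  \]
  By Theorem~\ref{thm:exact}, the first bound in~(b) is therefore attained up to constants.
  Comparing its two terms gives the three cases.
  For $n=d^2$ we get $\Kol(\Psi)\approx1/d\approx N^{-1/3}$, so the exponent in~(a) is optimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
  Fourier inversion reads
  \[
    \sigma p_k=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}f(u)e^{-\ii ux_k}\,du.
  \]
  From~\eqref{eq:small1} and~\eqref{eq:tail}, we get
  \begin{equation}
    \label{eq:L1}
    \int_{\RR}(1+u^2)\,\big|f(u)\mathbf1_{|u|\le\pi\sigma}-e^{-u^2/2}\big|\,du\lesssim\frac1m+\frac1{\sigma^2}\lesssim\frac{d^2}{\sigma^2}\,.
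  \end{equation}
  This proves the first claim.

  Put $D_1=(p_{k+1}-p_{k-1})/2$ and $D_2=p_{k+1}-2p_k+p_{k-1}$.
  Then $\sigma^2D_1$ and $\sigma^3D_2$ are given by the inversion integral with the additional factors $-\ii\sigma\sin(u/\sigma)$ and $-4\sigma^2\sin^2(u/(2\sigma))$.
  These factors have moduli at most $|u|$ and~$u^2$, and they tend to $-\ii u$ and $-u^2$ as $N\to\infty$.
  By~\eqref{eq:L1} and dominated convergence, $\sigma^2D_1=g'(x_k)+o(1)$ and $\sigma^3D_2=g''(x_k)+o(1)$, uniformly in~$k$ and~$\Psi$.
  Since $g'^2-gg''=g^2$, we obtain
  \[
    \sigma^4\big(p_k^2-p_{k-1}p_{k+1}\big)=\sigma^4\big(D_1^2-p_kD_2-D_2^2/4\big)=g(x_k)^2+o(1).
  \]
  This is positive for $|x_k|\le M$ once $N$ is large enough.
\end{proof}

\appendix

\section{Concrete fourth cumulants}
\label{sec:concrete}

This appendix supplies the two lower bounds on $\kappa_4$ used above.
We work in type~$A_{n-1}$.
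Let $A$ be the skew-symmetric $n\times n$ matrix with $A_{ij}=1=-A_{ji}$ if $e_j-e_i\in\Psi$, and with all other entries zero.
Put $b=A\mathbf1=-\rho$, so that $12\sigma^2=N+\|b\|^2$.

\subsection{Arbitrary sets of roots}

We expand a sawtooth kernel into its Fourier series.
A related analysis for one particular tournament is due to Even-Zohar~\cite{EZ}.

\begin{theorem}
  \label{thm:kappa4}
  For every non-empty set~$\Psi$ in type~$A_{n-1}$,
  \[
    \kappa_4=\frac1{240}\tr A^4+\frac1{60}\|Ab\|^2+\frac1{30}\sum_ib_i^2(Ab)_i-\frac1{120}\sum_ib_i^4+O(\delta\sigma^2).
  \]
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:model}, $Y$ is distributed as $\frac12\sum_{i<j}A_{ij}\sgn(U_i-U_j)$ for independent uniform $U_i\in[0,1]$.
  Let $\omega$ be the $1$-periodic function with $\omega(x)=\frac12-x$ on $(0,1)$.
  It is odd, and $\frac12\sgn x=\omega(x)+x$ for $0<|x|<1$.
  Add an index~$0$ with $U_0=0$, and extend $A$ to~$\tilde A$ by $\tilde A_{0i}=b_i=-\tilde A_{i0}$ and $\tilde A_{00}=0$.
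  Using $\sum_ib_i=0$, the above sum becomes
  \[
    \sum_{0\le i<j\le n}\tilde A_{ij}\,\omega(U_i-U_j).
  \]
  It depends only on differences modulo~$1$.
  We may therefore take $U_0,\dots,U_n$ independent and uniform on $\RR/\mathbb Z$.

  Expand $\kappa_4$ by multilinearity into joint cumulants indexed by multigraphs with four edges.
  If such a multigraph is disconnected or has a cut vertex, then its variables split into two independent families by rotation invariance, and the joint cumulant vanishes.
  Three multigraphs remain: a fourfold edge, a triangle with one doubled edge, and a $4$-cycle.
  Their edges can be ordered in $1$, $12$ and $24$ ways.

  The first has joint cumulant $-\frac1{120}$, since $\omega(U_i-U_j)$ is uniform on $[-\frac12,\frac12]$.
  For the other two, orient the edges cyclically.
  Their joint cumulants equal the joint moments, because distinct edges are independent and centered.
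  For $k\neq0$, the $k$-th Fourier coefficients of $\omega$ and~$\omega^2$ are $1/(2\pi\ii k)$ and $1/(2\pi^2k^2)$.
  The two moments are thus
  \[
    \sum_{k\ne0}\frac1{2\pi^2k^2(2\pi\ii k)^2}=-\frac1{360}\qquad\text{and}\qquad\sum_{k\ne0}\frac1{(2\pi\ii k)^4}=\frac1{720}\,.
  \]
  A doubled triangle has two labelings and a $4$-cycle has eight.
  Hence, with distinct indices in $\{0,\dots,n\}$,
  \[
    \kappa_4=-\frac1{120}\sum_{i<j}\tilde A_{ij}^4-\frac1{60}\sum_{i,j,k}\tilde A_{ij}^2\tilde A_{jk}\tilde A_{ki}+\frac1{240}\sum_{i,j,k,l}\tilde A_{ij}\tilde A_{jk}\tilde A_{kl}\tilde A_{li}\,.
  \]

  We separate the terms containing the index~$0$, and recall that each row of~$A$ has at most $\delta$ non-zero entries.
  The first sum is $N+\sum_ib_i^4$.
  In the second, the terms with $i=0$ or $j=0$ give $-2\sum_ib_i^2(Ab)_i$, those with $k=0$ give $O(\delta\|b\|^2)$, and the others give $O(\delta N)$.
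  In the third, the terms containing~$0$ give $4\|Ab\|^2+O(\delta\|b\|^2)$, and the others give $\tr A^4+O(\delta N)$.
  In this last sum, the errors account for closed walks with a repeated index.
\end{proof}

\subsection{Two families of order ideals}

For an order ideal, the $i$-th row $A_i$ of~$A$ has entries $-1$ in the $\ell_i$ positions before~$i$, entries $+1$ in the $r_i$ positions after~$i$, and zeros elsewhere.
In particular $b_i=r_i-\ell_i$.

\begin{lemma}
  \label{lem:trace}
  If $|\ell_{i+1}-\ell_i|\le1$ and $|r_{i+1}-r_i|\le1$ for all~$i$, then $\tr A^4\ge\frac1{48}\sum_i(\ell_i+r_i)^3$.
\end{lemma}

\begin{proof}
  The assumption gives $\|A_{i+1}-A_i\|_1\le6$.
  Hence $\langle A_i,A_j\rangle\ge(\ell_i+r_i)/2$ whenever $|i-j|\le(\ell_i+r_i)/12$.
  At least $(\ell_i+r_i)/12$ indices $j$ satisfy this condition, and $\tr A^4=\sum_{i,j}\langle A_i,A_j\rangle^2$.
\end{proof}

The exponent $1/5$ is attained by a band whose width changes slowly.

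\begin{proposition}
  \label{prop:extremal}
  Let $k$ be sufficiently large and $n=k^3$.
  Then
  \[
    \Psi=\big\{e_j-e_i\ \big|\ 1\le i<j\le n,\ k(j-i)\le\min\{i,\,n+1-j\}\big\}
  \]
  is an order ideal with $N\approx\sigma^2\approx k^5$ and $\kappa_4\gtrsim k^9$.
  In particular, $\kappa_4/\sigma^4\gtrsim N^{-1/5}$.
\end{proposition}

\begin{proof}
  The defining condition is preserved when the interval $[i,j]$ shrinks, so $\Psi$ is an order ideal.
  We have
  \[
    r_i=\Big\lfloor\min\Big\{\frac ik,\frac{n+1-i}{k+1}\Big\}\Big\rfloor,\qquad
    \ell_i=\Big\lfloor\min\Big\{\frac i{k+1},\frac{n+1-i}k\Big\}\Big\rfloor.
  \]
  With $\mu_i=\min\{i,n+1-i\}$, both numbers lie between $\mu_i/(k+1)-1$ and $\mu_i/k$.
  Thus $\delta(\Psi)\lesssim k^2$ and $|b_i|\lesssim k$, while $r_i\approx k^2$ for $n/3\le i\le2n/3$.
  This gives $N\approx k^5$ and $\|b\|^2\lesssim k^5$, so $\sigma^2\approx k^5$.

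  Lemma~\ref{lem:trace} yields $\tr A^4\gtrsim k^9$.
  The second term in Theorem~\ref{thm:kappa4} is non-negative.
  Since $|(Ab)_i|\lesssim k^3$, the last three terms are $O(k^8)$, $O(k^7)$ and $O(k^7)$.
\end{proof}

\begin{proposition}
  \label{prop:band}
  Let $\Psi=\Phidinv d$ with $n\ge4d$.
  Then $\sigma^2\approx nd+d^3$ and $\kappa_4\ge c\,d^2\sigma^2-O(d\sigma^2)$.
\end{proposition}

\begin{proof}
  Here $\ell_i=\min\{d,i-1\}$ and $r_i=\min\{d,n-i\}$.
  So $b_i=d+1-i=-b_{n+1-i}$ for $i\le d$, and all other $b_i$ vanish.
  This gives the variance, and Lemma~\ref{lem:trace} gives $\tr A^4\ge nd^3/48$.

  For $i\le2d$ and $x=i/d$, summing the entries of~$b$ shows
  \[
    (Ab)_i=(Ab)_{n+1-i}=O(d)+d^2\cdot\begin{cases}
      (1-x)^2-\frac12&\text{if }x\le1,\\[2pt]
      -\frac12(2-x)^2&\text{if }1\le x\le2.
    \end{cases}
  \]
  All other entries of $Ab$ vanish.
  Comparing sums with integrals, we obtain up to errors $O(d^4)$ that
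  \[
    \|Ab\|^2=\tfrac13d^5,\qquad\sum_ib_i^2(Ab)_i=\tfrac1{15}d^5,\qquad\sum_ib_i^4=\tfrac25d^5.
  \]
  Since $\frac1{180}+\frac1{450}-\frac1{300}=\frac1{225}$, Theorem~\ref{thm:kappa4} gives
  \[
    \kappa_4\ge\frac{nd^3}{11520}+\frac{d^5}{225}-O(d\sigma^2).\qedhere
  \]
\end{proof}

\end{document}
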